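\documentclass[aps,prl,twocolumn,floatfix,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\def\Tr{\mathrm{Tr}}
\def\eps{\varepsilon}

\begin{document}

\title{Sign-free auxiliary-field method for correlated ionic insulators: Application to vacancies in monolayer hexagonal boron nitride}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We present an auxiliary-field method for disordered ionic insulators with repulsive Hubbard interactions. It has no sign problem up to interaction strengths comparable to the ionic potential, and it gives rigorous lower bounds on the charge and spin gaps. We apply it to monolayer hexagonal boron nitride, where typical medium calculations predict that $1\%$ of boron vacancies closes the gap at $U\approx2.5$\,eV. For the nearest-neighbor $\pi$ bands with the same $4.9$\,eV band gap and neutral filling, we prove that the gap stays open up to $U=2.6$\,eV for every concentration and arrangement of vacancies. The density matrix then decays exponentially, and the energy is insensitive to boundary conditions. When Hartree double counting is removed, the gap at $U=2.7$\,eV is at least $0.70$\,eV.
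\end{abstract}

\maketitle

Disorder~\cite{Anderson} and electron interactions~\cite{Mott} can each localize electrons. Interactions may also act in the opposite direction, by screening the ionic potential of a band insulator until an insulator-metal transition (IMT) occurs~\cite{Garg}. Ekuma, Dobrosavljevi\'c, and Gunlycke~\cite{EDG} studied both effects in monolayer hexagonal boron nitride ($h$-BN), combining density functional theory (DFT) with the typical medium dynamical cluster approximation (TMDCA). They found that valence and conduction states merge near $U=2.5$\,eV at a boron vacancy concentration $\delta=1\%$, and more generally along the curve $\delta U^4\approx0.8$\,eV$^4$. Typical medium methods have since been developed further~\cite{Terletska,Tam}. That prediction, however, rests on a small cluster, an ansatz for the medium, and a second-order self-energy, none of which comes with an error bound.

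Controlled methods have had difficulty in this regime. Determinant quantum Monte Carlo~\cite{BSS,Hirsch} has positive weights under known symmetry and semigroup conditions~\cite{WuZhang,Wang,Wei}, but the repulsive ionic Hubbard model has a sign problem in the standard decoupling~\cite{Mondaini}. Positive mixtures of Gaussian states have been constructed for weak interactions at fixed temperature~\cite{Bu,Han}. Free-fermion gaps are known to survive sufficiently weak interactions~\cite{Hastings,DRS}, but for $h$-BN the explicit condition of Ref.~\cite{DRS} cannot be met above $U=0.15$\,eV [see the Supplemental Material (SM)]. Recent nonperturbative bounds treat the Mott gap~\cite{MottGap} and models that obey a Lee-Yang condition~\cite{LeeYang}. To our knowledge, no earlier bound applies when the repulsion, the hopping, and the ionic potential are all of the same size, as they are in $h$-BN.

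In this letter, we obtain such a bound. We decouple the interaction with an Ising field whose vertices on each site alternate in sign. The electrons then feel a bounded perturbation, and three explicit inequalities guarantee that no history of the field closes the gap. Applied to the neutral $\pi$ bands of $h$-BN, the method proves that there is no IMT at any $\delta$ for $U\le2.6$\,eV. This range contains the transition point reported in Ref.~\cite{EDG} and exceeds the reach of Ref.~\cite{DRS} by a factor of more than 17.

We consider the Anderson-Hubbard Hamiltonian
\begin{equation}
H=\sum_{ij\sigma}h_{ij}c^\dagger_{i\sigma}c_{j\sigma}-\frac U2\sum_iM_i^2,\quad h=\Delta\eps+T+V,
\label{e.H}
\end{equation}
on $N_s$ sites, where $M_i=n_{i\uparrow}-n_{i\downarrow}$ and $U,\Delta>0$. The interaction equals $U\sum_in_{i\uparrow}n_{i\downarrow}$ up to a shift of the chemical potential $\mu$ by $U/2$. The diagonal matrix $\eps$ is $+1$ on cations and $-1$ on anions, and $N_0$ denotes the number of anions. The hopping $T$ is any real symmetric matrix that connects only unlike sites and has operator norm $\|T\|\le D$. The potential $V$ is real and diagonal with $|V_i|\le V_0$. We assume no translational symmetry and take no disorder average.

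In $h$-BN, the direct gap at K separates the $\pi$ and $\pi^*$ bands, which we describe by Eq.\,(\ref{e.H}) with boron as the cation. We use the gap $2\Delta=4.90$\,eV of Ref.~\cite{EDG}. A fit to the DFT valence band gives the nearest-neighbor hopping $t=2.33$\,eV, and other fits quoted in the same work give $2.28$ and $2.79$\,eV~\cite{Ribeiro}. A vacancy deletes a site, which is the limit of the large vacancy potential used in Ref.~\cite{EDG}. Every vacancy configuration thus has $V_0=0$ and $\|T\|\le3t$. Each nitrogen atom supplies two $\pi$ electrons and boron supplies none, so the neutral $\pi$ filling is $N_\uparrow=N_\downarrow=N_0$ at every $\delta$.

The method has four steps. (i) We attach an auxiliary spin with Pauli operators $X_i$ and $Z_i$ to each site, choose $\theta>0$, and define
\begin{equation}
v=\frac U2\coth\theta,\qquad\lambda=\frac{U}{4\sinh^2\theta}.
\label{e.v}
\end{equation}
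(ii) For a diagonal matrix $s$ with entries $\pm1$, we form the real, non-Hermitian single-particle matrix
\begin{equation}
A(s)=\eps(\Delta+vs)+V+e^{\theta s}Te^{-\theta s}
\label{e.A}
\end{equation}
and the enlarged Hamiltonian
\begin{equation}
\tilde H=\sum_{\sigma=\pm1}c_\sigma^\dagger A(\sigma Z)c_\sigma+\lambda\sum_i(1-X_i).
\label{e.Ht}
\end{equation}
A similarity transformation makes $\tilde H$ block triangular. One diagonal block is exactly $H$, and every other one is at least $H+2\lambda$. (iii) We expand in the spin flips to obtain
\begin{equation}
\tilde{\mathcal Z}\equiv\Tr\,e^{-\beta(\tilde H-\mu N)}=\int\!\mathcal Ds\prod_\sigma\det\!\big(1+e^{\beta\mu}B[\sigma s]\big).
\label{e.Z}
\end{equation}
Here, $\mathcal Ds$ is a positive measure on periodic histories $s(\tau)$, and $B[s]$ propagates $\partial_\tau\chi=-A(s(\tau))\chi$ from $0$ to $\beta$. (iv) We construct one indefinite quadratic form $\chi^\dagger F\chi$ that decreases along every history. It exists if there are real numbers $a$, $b$, $\phi$, and $m$, with $a>m>V_0$, such that
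\begin{equation}
C_1>0,\qquad C_1+4D^2C_2>0,\qquad C_3>0,
\label{e.crit}
\end{equation}
where, with $\nu=\Delta^2-v^2$,
\begin{align}
C_1={}&[(a+b)^2-\nu][\nu-(a-b)^2]-8m\Delta ab\cosh\phi\nonumber\\
&+m^2[2a^2+2b^2\cosh2\phi+2\Delta^2+2v^2-m^2],\nonumber\\
C_2={}&(a-m\cosh2\theta)^2-[b\cosh(2\theta-\phi)-\Delta]^2,\nonumber\\
C_3={}&(a-m)^2-(b\cosh\phi-\Delta)^2\nonumber\\
&-D^2(\cosh2\theta-1)^2.
\label{e.C}
\end{align}

Several ingredients are known. The vertices are those of the Ising decoupling in continuous time~\cite{Hirsch,Rombouts,Gull}, where their signs are summed independently. Auxiliary Ising spins appear in slave-spin theories~\cite{Medici,Ruegg}, and freedom in the choice of noise is used in stochastic Hartree-Fock and phase-space methods~\cite{Juillet,Corney}. Positivity through an indefinite metric is the idea of Refs.~\cite{Wang,Wei}, and we find the metric with the multiplier technique of robust control~\cite{Megretski}. Averaging a uniform propagator bound over a positive measure is the argument of Vafa and Witten~\cite{VW}. The new elements are the alternating field of Eq.\,(\ref{e.A}), whose static part couples with opposite signs to the two sublattices, and the criterion (\ref{e.crit}).

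Our main result, proved in the SM, is the following. \textit{Suppose that Eq.\,(\ref{e.crit}) holds, and let $g=m-V_0$.}

\textit{(a) Every determinant in Eq.\,(\ref{e.Z}) is positive for $|\mu|\le g$, at all temperatures and system sizes.}

\textit{(b) The lowest energies of $H$ at fixed particle numbers obey}
\begin{equation}
E(N_\uparrow,N_\downarrow)-E(N_0,N_0)\ge g\sum_\sigma|N_\sigma-N_0|.
\label{e.gap}
\end{equation}

\textit{(c) If $T$ has finite range and bounded absolute row sums, the zero-temperature density matrix at $\mu=0$ obeys}
\begin{equation}
|\langle c_{i\sigma}c^\dagger_{j\sigma}\rangle|\le Ke^{-\kappa|\mathbf r_i-\mathbf r_j|}.
\label{e.decay}
\end{equation}
\textit{On a large torus of circumference $L$, with $N_s$ at most polynomial in $L$, a twist of the boundary condition changes the ground-state energy by at most $KN_se^{-\kappa L/2}$. The constants $K,\kappa>0$ do not depend on the size or the disorder configuration.}

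By (b), the charge and spin gaps are at least $2g$, and every ground state is a singlet. The zero-temperature local density of states vanishes for $|E|<g$ on every site of every configuration. Its arithmetic and geometric averages therefore vanish there as well. Statement (c) is localization in the sense of Kohn~\cite{Kohn}.

\begin{table}[t]
\caption{Solutions of Eq.\,(\ref{e.crit}), all with $e^\phi=3/2$. Energies are in eV, and the $C_n$ are rounded down. For $V_0=0$, the charge and spin gaps are at least $2m$. Each bound also holds for larger $\Delta$, smaller $U$, and smaller $D$. The values $D=7.0$ and $8.4$ cover $t\le2.33$ and $t\le2.8$, respectively.}
\label{t.1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & I & II & III & IV\\
\hline
$\Delta$ & 2.45 & 2.45 & 2.45 & 3.05\\
$U$ & 2.5 & 2.6 & 2.5 & 2.7\\
$D$ & 7.0 & 7.0 & 8.4 & 8.4\\
\hline
$e^{2\theta}$ & 10/3 & 17/5 & 16/5 & 10/3\\
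$a$ & 8.77 & 8.92 & 10.45 & 10.40\\
$b$ & 8.30 & 8.39 & 9.91 & 9.59\\
$m$ & 0.07 & 0.005 & 0.002 & 0.35\\
\hline
$C_1$ & 7.7 & 4.4 & 2.3 & 74\\
$C_2$ & 0.053 & 0.024 & 0.066 & 0.016\\
$C_3$ & 0.21 & 0.24 & 0.15 & 0.079
\end{tabular}
\end{ruledtabular}
\end{table}

We first examine some limits with $V=0$. Without interactions, $h^2=\Delta^2+T^2$, so vacancies alone leave the interval $(-\Delta,\Delta)$ empty. As $D\to0$, Eq.\,(\ref{e.crit}) can be met for any $0<m<\Delta-U/2$. The bound thus tends to the exact atomic gap $2\Delta-U$. For general hopping, a simple choice of parameters shows that the system is an insulator whenever
\begin{equation}
2Du^3<\Delta(1-u^2)\sqrt{1-2u^2},\qquad u=\frac U{2\Delta}.
\label{e.closed}
\end{equation}
For wide bands, this threshold approaches $U=(4\Delta^4/D)^{1/3}$ and so depends only weakly on the bandwidth.

We now turn to $h$-BN with both vacancies and interactions. Table~\ref{t.1} lists sharper solutions, each of which can be checked in rational arithmetic. Column I corresponds to the interaction at which Ref.~\cite{EDG} finds the valence and conduction states to merge. In the $\pi$-band model, they remain separated by at least $0.14$\,eV at $\delta=1\%$ and at every other concentration. Column II extends the insulating phase to $U=2.6$\,eV, which covers the curve $\delta U^4=0.8$\,eV$^4$ for all $\delta\ge1.8\%$. Column III shows that the gap at $U=2.5$\,eV is open for all three fitted values of $t$. Since only $\|T\|$ enters, these conclusions also hold for clustered vacancies, voids, edges, and random hopping amplitudes of magnitude at most $t$. At room temperature, the unphysical blocks in column I carry a weight below $10^{-50}$ per site, so Eq.\,(\ref{e.Z}) also offers a route to sign-free simulations at this coupling.

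So far, we have added $U$ directly to the DFT bands, as in Eq.\,(1) of Ref.~\cite{EDG}. Those bands already contain the Hartree potential of the pristine crystal. To count it only once, the interaction should be $U\sum_i(n_{i\uparrow}-\bar n_i)(n_{i\downarrow}-\bar n_i)$, where $\bar n_i$ is the pristine occupation per spin. This is again Eq.\,(\ref{e.H}), with
\begin{equation}
\Delta=\Delta_0+U\big(\tfrac12-\bar n_\mathrm{B}\big)\ge\Delta_0+\frac{U\Delta_0}{2\sqrt{\Delta_0^2+3t^2}}
\label{e.dc}
\end{equation}
and $\Delta_0=2.45$\,eV. For the value $U=2.7$\,eV adopted in Ref.~\cite{EDG} and any $t\le2.8$\,eV, we find $\Delta>3.05$\,eV. Column IV then gives a gap of at least $0.70$\,eV, and the insulator also survives any site disorder with $V_0<0.35$\,eV.

These results have definite limits. They do not solve the 18-band model of Ref.~\cite{EDG}, which has longer-range hopping and $\sigma$ orbitals, and in which vacancies dope the crystal with holes. They show that vacancies and repulsion do not close the neutral $\pi$ gap, so a metal at these couplings would need such further ingredients. Without the double-counting correction, $U=2.7$\,eV lies $4\%$ beyond our proven range; scaling column II covers it for a band gap of $5.1$\,eV. The tabulated gaps are lower bounds and should not be read as estimates. We do not bound neutral singlet excitations or Monte Carlo autocorrelation times, and we report no simulations.

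In summary, an alternating auxiliary field removes the sign problem of the disordered ionic Hubbard model at intermediate coupling and reduces the proof of its charge gap to three inequalities. For the neutral $\pi$ bands of monolayer $h$-BN, it establishes an insulating ground state for every vacancy configuration at the interaction strength where a transition had been predicted.

\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{widetext}
\section*{Supplemental Material on Sign-free auxiliary-field method for correlated ionic insulators}

\section{Details of the Auxiliary-Field Representation}

We first relate $\tilde H$ to $H$. Let $\mathcal S=\exp(\theta\sum_iZ_iM_i)$. Then $\mathcal S^{-1}c^\dagger_{i\sigma}\mathcal S=e^{-\sigma\theta Z_i}c^\dagger_{i\sigma}$ and $\mathcal S^{-1}c_{i\sigma}\mathcal S=e^{\sigma\theta Z_i}c_{i\sigma}$, which removes the exponentials from the hopping in Eq.\,(\ref{e.Ht}). Because $M_i$ has eigenvalues $0$ and $\pm1$,
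\begin{equation}
\mathcal S^{-1}X_i\mathcal S=X_ie^{2\theta Z_iM_i}=X_i\big[1+(\cosh2\theta-1)M_i^2+\sinh2\theta\,Z_iM_i\big].
\end{equation}
Successive flips on a site thus carry the alternating vertices $e^{\pm2\theta M_i}$. Equation~(\ref{e.v}) gives $\lambda(\cosh2\theta-1)=U/2$ and $\lambda\sinh2\theta=v$, so that
\begin{equation}
\mathcal S^{-1}\tilde H\mathcal S=\sum_\sigma c^\dagger_\sigma hc_\sigma+\sum_i\Big[\lambda(1-X_i)-\frac U2X_iM_i^2+v(\eps_i-X_i)Z_iM_i\Big].
\label{s.frame}
\end{equation}
The operator $(\eps_i-X_i)Z_i$ takes the eigenspace $X_i=\eps_i$ to the eigenspace $X_i=-\eps_i$ and annihilates the latter. It therefore strictly lowers $\sum_i\eps_iX_i$, while all other terms commute with every $X_i$. Hence Eq.\,(\ref{s.frame}) is block triangular in the $X$ basis. If $S$ is the set of sites with $X_i=-1$, the diagonal block is the Hermitian operator
\begin{equation}
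H_S=H+\sum_{i\in S}(2\lambda+UM_i^2)\ \ge\ H+2\lambda|S|.
\end{equation}
For any operator $O$ acting on the electrons alone, it follows that
\begin{equation}
\Tr\big[\mathcal SO\mathcal S^{-1}e^{-\beta(\tilde H-\mu N)}\big]=\sum_S\Tr\big[Oe^{-\beta(H_S-\mu N)}\big].
\label{s.sum}
\end{equation}
With $\mathcal Z$ the physical partition function, the min-max principle gives
\begin{equation}
\mathcal Z\le\tilde{\mathcal Z}\le(1+e^{-2\beta\lambda})^{N_s}\mathcal Z.
\label{s.sandwich}
\end{equation}
This holds in the full Fock space and in each sector of fixed $(N_\uparrow,N_\downarrow)$. After division by $\tilde{\mathcal Z}$, Eq.\,(\ref{s.sum}) differs from the physical average of $O$ by at most $2\|O\|N_se^{-2\beta\lambda}$. The representation is therefore exact as $\beta\to\infty$ on any finite lattice. The derivation also applies to complex Hermitian $T$.

The first term of Eq.\,(\ref{e.Ht}) is diagonal in the $Z$ basis and quadratic in the electrons. The Dyson series in $\lambda\sum_iX_i$ converges absolutely. It assigns the positive weight $\mathcal Ds=e^{-\beta\lambda N_s}\lambda^p\,d\tau_1\cdots d\tau_p$ to a periodic history with $p$ time-ordered flips. For one spin species, the trace over $n$-particle states is the elementary symmetric polynomial $e_n(B)$ of the eigenvalues of $B$. Thus
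\begin{equation}
\tilde{\mathcal Z}(N_\uparrow,N_\downarrow)=\int\mathcal Ds\;e_{N_\uparrow}(B[s])\,e_{N_\downarrow}(B[-s]),
\label{s.canon}
\end{equation}
and summing over particle numbers with the factor $e^{\beta\mu N}$ gives Eq.\,(\ref{e.Z}).

\section{Construction of the Metric}

Assume Eq.\,(\ref{e.crit}). We show that there are a real symmetric matrix $F$ and a constant $c>0$ such that
\begin{equation}
\mathrm{Re}\,\chi^\dagger FA(s)\chi\ge c|\chi|^2
\label{s.lyap}
\end{equation}
for all $\chi$, all $s$, and all real diagonal potentials with $|V_i|\le m$. Both $c$ and the bound on $\|F\|$ depend only on the numbers in Eq.\,(\ref{e.C}). Since $F$ and $A$ are real, it suffices to treat real $\chi$.

(i) \textit{Removing the dependence on $s$.} For four real vectors $\chi_\pm$ and $\eta_\pm$, define
\begin{equation}
\chi=\chi_++\chi_-,\quad\eta=\eta_++\eta_-,\quad\psi=e^{-\theta}\chi_++e^{\theta}\chi_-,\quad\zeta=e^{\theta}\eta_++e^{-\theta}\eta_-,
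\end{equation}
and the quadratic form
\begin{align}
Q={}&\sum_\pm\big[2(\Delta\pm v)\,\chi_\pm\!\cdot\eta_\pm-m|\chi_\pm|^2-m|\eta_\pm|^2\big]+2\,\zeta\cdot\eps T\psi\nonumber\\
&-2a\,(\chi_+\!\cdot\chi_-+\eta_+\!\cdot\eta_-)+2b\,(e^{-\phi}\chi_+\!\cdot\eta_-+e^{\phi}\eta_+\!\cdot\chi_-).
\label{s.Q}
\end{align}
Given $s$, $\chi$, and $\eta$, take $\chi_\pm=\frac12(1\pm s)\chi$ and $\eta_\pm=\frac12(1\pm s)\eta$. The $+$ and $-$ vectors have disjoint supports, so the second line vanishes. Moreover, $\psi=e^{-\theta s}\chi$, $\zeta=e^{\theta s}\eta$, and $2\eta\cdot\eps V\chi\ge-m(|\chi|^2+|\eta|^2)$. Therefore
\begin{equation}
2\,\eta\cdot\eps A(s)\chi\ge Q.
\label{s.AQ}
\end{equation}
We now treat the four vectors as independent and bound $Q$, which no longer contains $s$.

(ii) \textit{Reduction to $4\times4$ matrices.} Since $T$ anticommutes with $\eps$, the matrix $\eps T$ is real and antisymmetric. Write $\eps T=i\Omega$, where $\Omega$ is Hermitian with eigenvalues $\omega\in[-D,D]$. Extend $Q$ to complex vectors by reading $x\cdot y$ as $\mathrm{Re}\,x^\dagger y$. In an orthonormal eigenbasis of $\Omega$, it becomes a sum of Hermitian forms $q(\omega)$, each in four scalar amplitudes. The hopping term of $q(\omega)$ is $2\,\mathrm{Re}(i\omega\bar\zeta\psi)$, and the matrix $q(-\omega)$ is the complex conjugate of $q(\omega)$.

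(iii) \textit{A positive plane.} On the plane $\chi=\eta=0$, put $\chi_\pm=\pm x$ and $\eta_\pm=\pm y$. Then $\psi=-2x\sinh\theta$ and $\zeta=2y\sinh\theta$, and the form is
\begin{equation}
2(a-m)(|x|^2+|y|^2)+4\,\mathrm{Re}\big\{[\Delta-b\cosh\phi-i\omega(\cosh2\theta-1)]\,\bar yx\big\}.
\end{equation}
It is positive definite for $|\omega|\le D$, because $a>m$ and $C_3>0$.

(iv) \textit{The determinant.} In the order $(\chi_+,\eta_+,\chi_-,\eta_-)$,
\begin{equation}
q(0)=\begin{pmatrix}R_+&-J\\-J^T&R_-\end{pmatrix},\qquad
R_\pm=\begin{pmatrix}-m&\Delta\pm v\\\Delta\pm v&-m\end{pmatrix},\qquad
J=\begin{pmatrix}a&-be^{-\phi}\\-be^{\phi}&a\end{pmatrix}.
\end{equation}
For $2\times2$ blocks, $\det q(0)=\det R_+\det R_-+(\det J)^2-\mathrm{tr}[(\mathrm{adj}\,R_+)J(\mathrm{adj}\,R_-)J^T]$. The three terms are
\begin{align}
\det R_+\det R_-&=\nu^2-2m^2(\Delta^2+v^2)+m^4,\qquad(\det J)^2=(a^2-b^2)^2,\nonumber\\
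\mathrm{tr}[\cdots]&=2\nu(a^2+b^2)-8m\Delta ab\cosh\phi+2m^2(a^2+b^2\cosh2\phi),
\end{align}
which gives $\det q(0)=-C_1$. To include $\omega$, use the coordinates $(\psi,\zeta,x,y)$ defined by
\begin{equation}
\chi_+=e^{\theta}(\psi+x),\quad\chi_-=-e^{-\theta}x,\quad\eta_+=e^{-\theta}(\zeta+y),\quad\eta_-=-e^{\theta}y.
\end{equation}
This real change of variables has unit Jacobian. Now $\omega$ appears only in the $\zeta\psi$ and $\psi\zeta$ entries, through the terms $\pm i\omega$. The determinant is thus an even polynomial of degree at most two, and the coefficient of $\omega^2$ is minus the determinant of the $(x,y)$ block. Setting $\psi=\zeta=0$ shows that this block is the form
\begin{equation}
2(a-m\cosh2\theta)(|x|^2+|y|^2)+4[\Delta-b\cosh(2\theta-\phi)]\,\mathrm{Re}\,\bar yx,
\end{equation}
whose determinant is $4C_2$. The first two inequalities of Eq.\,(\ref{e.crit}) then give
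\begin{equation}
\det q(\omega)=-(C_1+4\omega^2C_2)<0\qquad\text{for }|\omega|\le D.
\end{equation}

(v) \textit{Choice of $F$.} By (iii), we can minimize $q(\omega)$ at fixed $(\chi,\eta)$. The minimum is a $2\times2$ Hermitian form $r(\omega)$, the Schur complement, which is continuous in $\omega$. By (iv), $\det r(\omega)<0$. The form $r(\omega)$ is therefore positive on a nonempty open cone, and this cone contains a vector $(\chi,\eta)=(1,\gamma)$. The same $\gamma$ works in a neighborhood of $\omega$. Compactness of $[0,D]$ gives a function $\gamma(\omega)$ with finitely many values, and a constant $c>0$, such that $r(\omega)\ge2c$ at $(1,\gamma(\omega))$. We take $\gamma(0)$ real, which is possible because $r(0)$ is real, and set $\gamma(-\omega)=\overline{\gamma(\omega)}$.

Let $G=\gamma(\Omega)$. From $\overline\Omega=\Omega^T=\eps\Omega\eps=-\Omega$, we see that $G$ is real and that $G^T=\eps G\eps$. Hence $F=\eps G$ is real and symmetric, with $\|F\|\le\max|\gamma|$. For $\eta=G\chi$, summing over the modes gives $Q\ge2c|\chi|^2$. Since $\eta\cdot\eps A\chi=\chi\cdot FA\chi$, Eq.\,(\ref{s.AQ}) proves Eq.\,(\ref{s.lyap}).

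\section{Positivity of the Weights and the Gap}

For $|\mu|\le g$, the potential $V-\mu$ is bounded by $m$, so $A(s)-\mu$ satisfies Eq.\,(\ref{s.lyap}). So does $A_0=(\Delta+v)\eps+T$, which is the case $s=1$ and $V=0$. The inequality is preserved by convex combinations. We can therefore deform any history $A(s(\tau))-\mu$ linearly into the constant $A_0$ while keeping
\begin{equation}
\partial_\tau(\chi^\dagger F\chi)\le-2c|\chi|^2
\end{equation}
for all solutions of the corresponding evolution equation. At no stage can the propagator have an eigenvalue of unit modulus, since its eigenvector would return with the same value of $\chi^\dagger F\chi$. In particular, the real number $\det(1+e^{\beta\mu}B)$ is connected to $\det(1+e^{-\beta A_0})>0$ without passing through zero. This proves (a).

The symmetric matrix $A_0$ is negative definite on the anion subspace and positive definite on the cation subspace, so it has exactly $N_0$ negative eigenvalues. By the same deformation at $\mu=0$, exactly $N_0$ eigenvalues of $B$ lie outside the unit circle. Their product $\Pi$ stays real and nonzero during the deformation, and hence $\Pi>0$. Letting $\mu$ range over $[-g,g]$ shows that $B$ has no eigenvalue with modulus in $[e^{-\beta g},e^{\beta g}]$.

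A term of $e_n(B)$ that omits $p$ large eigenvalues and includes $p'$ small ones has $p'-p=n-N_0$ and modulus at most $\Pi e^{-\beta g(p+p')}$. Thus, for every history,
\begin{equation}
|e_n(B)|\le2^{N_s}\Pi\,e^{-\beta g|n-N_0|},\qquad e_{N_0}(B)\ge\Pi\,\big(1-2^{N_s}e^{-2\beta g}\big).
\end{equation}
Fix the lattice and take $\beta$ so large that the last bracket exceeds $1/2$. Equations~(\ref{s.sandwich}) and (\ref{s.canon}) then give
\begin{equation}
\mathcal Z(N_\uparrow,N_\downarrow)\le4^{N_s+1}\,2^{N_s}\,e^{-\beta g\sum_\sigma|N_\sigma-N_0|}\,\mathcal Z(N_0,N_0).
\end{equation}
Applying $-\beta^{-1}\ln$ and letting $\beta\to\infty$ removes the prefactor and proves (b). The Lehmann representation places every pole of the ground-state Green function at $|E|\ge g$. A multiplet with $2N_0$ electrons and nonzero spin has a member with $N_\uparrow=N_0+1$ and $N_\downarrow=N_0-1$, so it lies at least $2g$ above the ground state.

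\section{Decay with Distance and Insensitivity to Flux}

Let $T$ have range $\ell$ and satisfy $\sum_j|T_{ij}|\le D_1$. Below, $K$ denotes constants that are independent of the size, the configuration, the history, and $\beta\ge1/\Delta$. Multiplying each $T_{ij}$ by $e^{z_{ij}}$, with complex $|z_{ij}|\le2\kappa\ell$, changes $A(s)$ by at most $e^{2\theta}D_1(e^{2\kappa\ell}-1)$ in norm. Fix $\kappa>0$ so small that Eq.\,(\ref{s.lyap}) survives any such change with $c/2$ in place of $c$.

Let $B'$ be a propagator modified in this way, with $\mu$ absorbed into $V$, and let $(1+B')\chi_0=f$. The solution starting at $\chi_0$ ends at $f-\chi_0$ and obeys $|\chi(\tau)|\ge e^{-K\tau}|\chi_0|$. Hence
\begin{equation}
f^\dagger Ff-2\,\mathrm{Re}\,f^\dagger F\chi_0\le-c\int_0^\beta|\chi(\tau)|^2d\tau\le-c'|\chi_0|^2
\end{equation}
for a uniform $c'>0$. The left side is at least $-\|F\|(|f|^2+2|f||\chi_0|)$, so $|\chi_0|\le K|f|$. Thus $1+B'$ is invertible and
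\begin{equation}
\|(1+B')^{-1}\|\le K.
\label{s.res}
\end{equation}

Following Combes and Thomas~\cite{CT}, we conjugate $A$ with the diagonal matrix whose $i$th entry is $e^{\kappa|\mathbf r_i-\mathbf r_j|}$, for fixed $j$. Equation~(\ref{s.res}) gives $|(1+B)^{-1}_{ij}|\le Ke^{-\kappa|\mathbf r_i-\mathbf r_j|}$. In a given history, the value of $\mathcal Sc_{i\uparrow}c^\dagger_{j\uparrow}\mathcal S^{-1}$ is $e^{\theta[s_j(0)-s_i(0)]}(1+B)^{-1}_{ij}$, and similarly for spin down. The weights are positive, so the average obeys the same bound up to a factor $e^{2\theta}$. As $\beta\to\infty$, Eq.\,(\ref{s.sum}) turns this into Eq.\,(\ref{e.decay}), with equal weight on all ground states.

A twist $\Phi$ along the $x$ direction replaces $T_{ij}$ by $T_{ij}e^{i\Phi x_{ij}/L}$, where $x_{ij}$ is the signed displacement. Increasing $\Phi$ by $2\pi$ is a diagonal unitary transformation, so $d(\Phi)=\det(1+B')$ is entire and $2\pi$-periodic. For $L\ge\pi/\kappa$, Eq.\,(\ref{s.res}) holds when $|\mathrm{Re}\,\Phi|\le\pi$ and $|\mathrm{Im}\,\Phi|\le\kappa L$. In the strip $|\mathrm{Im}\,\Phi|\le\kappa L$, the function
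\begin{equation}
\frac{d'(\Phi)}{d(\Phi)}=-\int_0^\beta d\tau\;\mathrm{tr}\big\{[1-(1+B'_\tau)^{-1}]\,\partial_\Phi A\big\}
\end{equation}
is therefore analytic, periodic, and bounded by $K\beta N_s$. Here, $B'_\tau$ is the propagator around the time circle starting at $\tau$. The $l$th Fourier coefficient is then at most $K\beta N_se^{-\kappa L|l|}$. The coefficient with $l=0$ is proportional to the winding number of $d$. It vanishes, because the linear deformation to the twisted $A_0$ ends at a determinant that is positive for real $\Phi$. Thus $|\ln[d(\Phi)/d(0)]|\le K\beta N_se^{-\kappa L}$ for real $\Phi$.

Choose $\beta=e^{\kappa L/2}/\Delta$. Positivity at $\Phi=0$ implies that $\tilde{\mathcal Z}(\Phi)/\tilde{\mathcal Z}(0)\to1$ uniformly as $L\to\infty$. Let $\mathcal E(\Phi,\mu)$ be the lowest eigenvalue of $H(\Phi)-\mu N$. Equation~(\ref{s.sandwich}) gives $e^{-\beta\mathcal E}\le\tilde{\mathcal Z}\le8^{N_s}e^{-\beta\mathcal E}$, so that
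\begin{equation}
|\mathcal E(\Phi,\mu)-\mathcal E(0,\mu)|\le KN_se^{-\kappa L/2},\qquad|\mu|\le g.
\label{s.flux}
\end{equation}
By (b), $\mathcal E(0,\mu)=E(N_0,N_0)-2\mu N_0$ in this range. If a twisted ground state at $\mu=0$ had $N\ne2N_0$, using it as a trial state at $\mu=g$ or $\mu=-g$ would contradict Eq.\,(\ref{s.flux}) for large $L$. The bound therefore compares energies at the same particle number, which completes the proof of (c).

\section{Range of the Criterion}

All hyperbolic functions needed for Table~\ref{t.1} are rational. Every column has $\cosh\phi=13/12$ and $\cosh2\phi=97/72$. The remaining values are
\begin{equation}
\big(\coth\theta,\ \cosh2\theta,\ \cosh(2\theta-\phi)\big)=
\begin{cases}
(13/7,\ 109/60,\ 481/360),&e^{2\theta}=10/3,\\
(11/6,\ 157/85,\ 1381/1020),&e^{2\theta}=17/5,\\
(21/11,\ 281/160,\ 1249/960),&e^{2\theta}=16/5.
\end{cases}
\end{equation}
For example, column I has $v=65/28$ and, to the digits shown,
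\begin{equation}
C_1=114.148-108.192+1.775,\qquad C_2=8.64283^2-8.63972^2,\qquad C_3=75.690-42.793-32.680.
\end{equation}

Lowering $D$ preserves Eq.\,(\ref{e.crit}). At fixed $\theta$, the interaction enters only $C_1$, and $\partial C_1/\partial(v^2)=-2(a^2+b^2-\nu-m^2)$. This is negative for all $v$ when $a^2+b^2>\Delta^2+m^2$, as in every column, so $U$ may be lowered too. The inequalities are homogeneous in the energies $(\Delta,U,D,a,b,m)$. To raise $\Delta$, we scale all of them up and then restore $U$ and $D$.

For the atomic limit, let $0<m<\Delta-U/2$ and choose $\theta$ so large that $v<\Delta-m$. With $\phi=0$ and $a=b=\Delta$,
\begin{equation}
C_1=[(\Delta-m)^2-v^2][4\Delta^2-(\Delta+m)^2+v^2]>0,\qquad C_3=(\Delta-m)^2-D^2(\cosh2\theta-1)^2,
\end{equation}
so Eq.\,(\ref{e.crit}) holds for small $D$.

For Eq.\,(\ref{e.closed}), write $w=\sinh^2\theta$ and take $\phi=0$ and $a=b=\Delta/(2w)$. At $m=0$,
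\begin{equation}
C_1=\nu(4a^2-\nu),\qquad C_2=0,\qquad C_3=\Delta^2(1-w)/w-4w^2D^2.
\end{equation}
At $\tanh\theta=u$, we have $w=u^2/(1-u^2)$ and $\nu=0$, and $C_3>0$ is equivalent to Eq.\,(\ref{e.closed}). A slightly larger $\theta$ makes $\nu$ and $C_1$ positive. All three inequalities are then strict and persist for some $m>0$.

For Eq.\,(\ref{e.dc}), the pristine bands $\pm E_{\mathbf k}$ give $\frac12-\bar n_\mathrm{B}=\bar n_\mathrm{N}-\frac12=\frac12\Delta_0\langle1/E_{\mathbf k}\rangle$, where the average runs over the Brillouin zone. The bound follows from $\langle E_{\mathbf k}^2\rangle=\Delta_0^2+3t^2$ and Jensen's inequality.

Finally, we evaluate the perturbative condition quoted in the main text. In the notation of Ref.~\cite{DRS}, the interaction must satisfy $\alpha\|V\|_3<1$, or $\alpha\|V\|_4<4$ in the variant given there. The quartic Hubbard term contributes $Uh^4/2$ to their norm $\|V\|_h$, so either condition requires $\alpha U<1/32$. Their decay constant $\alpha$ is at least the time integral of the modulus of the on-site free propagator. At zero temperature, this integral is $(|h-\mu|^{-1})_{ii}$ in our notation. By Jensen's inequality, it is at least $(\Delta^2+3t^2)^{-1/2}$ on one of the sublattices for any $\mu$ in the gap. For $\Delta=2.45$\,eV and $t=2.33$\,eV, the condition therefore requires $U<0.15$\,eV. Within its own range, that theorem covers more general interactions than ours and also bounds neutral excitations.

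\end{widetext}
\end{document}
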